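\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{\textsc{Strongly minimal cuts and the max-flow min-cut theorem for all networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every network, of any cardinality and with arbitrary non-negative real capacities, has a flow and a cut which are orthogonal. This confirms a conjecture of Aharoni, Berger, Georgakopoulos, Perlstein, and Spr\"ussel, who proved the countable case. We show further that the cut can be chosen to be strongly minimal.

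The main step is K\"onig's theorem for real vertex weights. It also gives a strongly maximal fractional matching and a strongly minimal fractional vertex-cover in every weighted graph.
\end{abstract}

\section{Introduction}

Three of the basic results of combinatorial optimisation equate a maximum with a minimum: the theorems of K\"onig and Menger, and the max-flow min-cut theorem of Ford and Fulkerson \cite{FF}. In an infinite graph both sides are usually infinite, and their equality says little.

Erd\H{o}s proposed that one should ask instead for the structure which forces equality in the finite case. For Menger's theorem, this is a family of disjoint paths and a separator made up of one vertex from each. Aharoni \cite{Aha84} proved the infinite K\"onig theorem in this form, and Aharoni and Berger \cite{AB09} the infinite Menger theorem. The objects so obtained are optimal in a strong sense. For example, the separator $C$ is \emph{strongly minimal}: $|C\setminus C'|\le|C'\setminus C|$ for every separator $C'$.

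It was hoped for some time that strongly optimal objects exist for much more general reasons. Hollom and Randall Shaw \cite{HRS} showed that they do not, by constructing $3$-uniform hypergraphs with no strongly maximal matching and with no strongly minimal edge-cover. They noted that the fractional versions fail too. The classical theorems must therefore be treated individually, and here we settle the third of those above, in which the data are real numbers.

A \emph{network} is a digraph, possibly with parallel edges, with two distinct vertices $s,t$ and a capacity $c(e)\in[0,\infty)$ for each edge $e$. A sum of non-negative reals always means the supremum of its finite partial sums. A \emph{flow} is a function $f$ on the edges, with $0\le f\le c$, such that at each vertex other than $s$ and $t$ the sums of $f$ over the incoming and the outgoing edges agree. A \emph{cut} is a vertex set $S$ containing $s$ but not $t$, and $\delta(S)$ is the set of edges leaving $S$. We call $f$ and $S$ \emph{orthogonal} if $f=c$ on the edges leaving $S$ and $f=0$ on those entering $S$. Aharoni, Berger, Georgakopoulos, Perlstein, and Spr\"ussel \cite{ABGPS} made the following conjecture, and proved it for countable networks.

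\begin{conjecture}\label{conj:mfmc}
Every network has a flow and a cut which are orthogonal.
\end{conjecture}

Orthogonality alone does not make a cut minimal. Suppose the network consists of a ray leaving $s$ and a disjoint ray entering $t$, with unit capacities. The flow $f=1$ is orthogonal to the cut $\{s\}$, although there is a cut with no edges at all. We therefore ask for more, and call a cut $S$ \emph{strongly minimal} if
\[c\big(\delta(S)\setminus\delta(T)\big)\le c\big(\delta(T)\setminus\delta(S)\big)\qquad\text{for every cut }T.\]
Our main result proves Conjecture~\ref{conj:mfmc} in this stronger form.

\begin{theorem}\label{thm:main}
Every network has a strongly minimal cut $S$ which is orthogonal to a flow.

If the network has no infinite directed trail, forwards or backwards, then moreover there are non-negative weights on the finite $s$--$t$ paths with exactly one edge in $\delta(S)$ such that the total weight through each edge $e$ is at most $c(e)$, with equality for $e\in\delta(S)$.
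\end{theorem}

The second statement is false without its hypothesis, even for countable networks \cite{ABGPS}.

The heart of the matter is the bipartite case. A \emph{weighting} of a graph is a function $w$ from its vertices to $[0,\infty)$. For a non-negative function $f$ on the edges, put $d_f(v)=\sum_{e\ni v}f(e)$. We call $f$ a \emph{$w$-matching} if $d_f\le w$, and say that it \emph{saturates} $v$ if $d_f(v)=w(v)$.

\begin{theorem}\label{thm:konig}
Every bipartite graph with a weighting $w$ has a $w$-matching $f$ and a vertex-cover $C$ such that $f$ saturates $C$ and vanishes on all edges with both ends in $C$.
\end{theorem}

Finally, we return to the fractional problems considered in \cite{HRS}. A \emph{fractional vertex-cover} is a function $g\ge0$ on the vertices with $g(u)+g(v)\ge1$ for each edge $uv$. It is strongly minimal if no change of finitely many values gives a fractional vertex-cover $g'$ with $\sum_v w(v)(g'(v)-g(v))<0$. Likewise a $w$-matching $f$ is strongly maximal if no such change gives a $w$-matching $f'$ with $\sum_e(f'(e)-f(e))>0$.

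\begin{theorem}\label{thm:graphs}
Every graph with a weighting $w$ has a strongly maximal $w$-matching and a strongly minimal fractional vertex-cover.
\end{theorem}

By the examples in \cite{HRS}, this fails as soon as edges of size three are allowed.

\subsection{Known results}

For integer weights Theorem~\ref{thm:konig} follows from \cite{Aha84}, and for integer capacities Theorem~\ref{thm:main} follows from \cite{AB09}. Theorem~\ref{thm:graphs} for $w=1$ is due to Aharoni and Ziv \cite{AZ}. For real weights, Theorem~\ref{thm:konig} and Conjecture~\ref{conj:mfmc} were proved in the countable case in \cite{ABGPS}, as was the existence of an orthogonal flow along finite paths when there is no infinite trail. Lochbihler \cite{Loc} later formalised the countable theorem and repaired some steps of its proof. To our knowledge the uncountable case has remained open, and we know of no earlier proof that the cut can be taken strongly minimal, even for countable networks.

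We use none of these theorems, but we do use ideas from their proofs. The language of waves and hindrances is that of \cite{AB09}. Section~\ref{sec:one} follows the plan of \cite{ABGPS}, which goes back to Podewski and Steffens \cite{PS}. Finding `popular' vertices by pressing down is an idea from \cite{Aha84,AB09}.

The main new ingredient is Lemma~\ref{lem:reflect}. It says that deleting a sufficiently closed set of vertices, of any size, creates no hindrance. With it, a single induction handles regular and singular cardinals together. The classical approach \cite{ANS} needs a hierarchy of obstructions and a separate compactness argument at singular cardinals.

\section{Waves and hindrances}\label{sec:waves}

From here to the end of Section~\ref{sec:konig}, we fix a bipartite graph $G$ with sides $A$ and $B$ and vertex set $V$, and only the weighting varies. We write $N(X)$ for the neighbourhood of $X$, and $\one_v$ for the indicator function of $v$.

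The \emph{support} of a $w$-matching is the set of edges on which it is positive. Each vertex meets only countably many of these. Since degrees are finite, they pass to the limit along monotone chains of $w$-matchings. They also do so along any sequence with $\sum_n\sum_{e\ni v}|f_{n+1}(e)-f_n(e)|<\infty$ for all $v$.

A $w$-matching \emph{lives on} $X\subseteq A$ if every edge of its support meets $X$. A \emph{wave} is a pair $(X,f)$ in which $f$ is a $w$-matching living on $X$ and saturating $N(X)$, and we then call $X$ a \emph{wave set}. A wave is a \emph{hindrance} if some vertex of $X$ is unsaturated. The weighting $w$ is \emph{hindered} if it has a hindrance, and \emph{unhindered} otherwise. Most of our work goes into the following statement.

\begin{theorem}\label{thm:hall}
If $w$ is unhindered, then some $w$-matching saturates $A$.
\end{theorem}

We need three tools. First, take a well-ordered family of pairs $(X_i,f_i)$, where $f_i$ is a $w$-matching living on $X_i$. Their \emph{merge} is given by $f(ab)=f_i(ab)$, where $i$ is least with $b\in N(X_i)$, and by $f(ab)=0$ if there is no such $i$.

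\begin{lemma}\label{lem:merge}
The merge is a $w$-matching living on $\bigcup_iX_i$, and it agrees with $f_0$ on all edges meeting $X_0\cup N(X_0)$. In particular, every union of wave sets is a wave set, and merging a hindrance with later waves gives a hindrance.
\end{lemma}
\begin{proof}
Each $b\in\bigcup_iN(X_i)$ has the same degree as under the first $f_i$ with $b\in N(X_i)$. If $j$ is least with $a\in X_j$, then every neighbour of $a$ has index at most $j$, and $f_i$ vanishes at $a$ for $i<j$. So $d_f(a)\le d_{f_j}(a)$. The other assertions follow at once.
\end{proof}

Thus every weighting has a largest wave set, which we denote by $X^*$.

Second, given a $w$-matching $f$, an \emph{alternating path} is a path which goes from $A$ to $B$ along arbitrary edges, and from $B$ to $A$ along edges of the support. Let $R_f(a)$ be the set of vertices of $A$ reached by alternating paths from $a\in A$, including $a$ itself.

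Every $b\in N(R_f(a))$ is the end of an alternating path from $a$. For small $\eps>0$ we may \emph{augment by $\eps$} along this path, adding and subtracting $\eps$ in turn. This raises the degrees of $a$ and $b$ by $\eps$ and changes no other degree. Also, every support edge at such a vertex $b$ has its other end in $R_f(a)$. So if $f$ saturates $N(R_f(a))$ but not $a$, then $f$ restricts to a hindrance on $R_f(a)$.

The third tool says that a small change of degree needs only a small change at each vertex.

\begin{lemma}\label{lem:subflow}
Let $f$ and $g$ be $w$-matchings living on $X$. Suppose that $d_g=d_f+\eps\one_b$ on $B$, where $b\in B$ and $\eps>0$. Then there is a $w$-matching $h$ living on $X$ such that $d_h=d_g$ on $B$ and $\sum_{e\ni v}|h(e)-f(e)|\le2\eps$ for all $v\in V$.
\end{lemma}
\begin{proof}
Direct the edges with $g>f$ from $B$ to $A$, and those with $g<f$ from $A$ to $B$. Put $\phi=|g-f|$, and let $\inn(v)$ and $\out(v)$ be the sums of $\phi$ into and out of $v$. Then $\out-\inn=\eps\one_b$ on $B$, and $\inn-\out=d_g-d_f$ on $A$. By Zorn's lemma we may replace $\phi$ by a minimal non-negative function below it with these two properties. The support of $\phi$ then has no directed cycle.

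Let $m(v)=\max\{\inn(v),\out(v)\}$, and start a random walk at $b$. From $v$ it takes each outgoing edge $e$ with probability $\phi(e)/m(v)$, and otherwise it stops. The walk never repeats a vertex, and never stops in $B$. By induction on $n$, it visits $v$ within $n$ steps with probability at most $m(v)/\eps$. Hence
\[\psi(e):=\eps\,\mathbb{P}(\text{the walk uses }e)\le\phi(e).\]

Let $h=f+\psi$ on the edges directed towards $A$, let $h=f-\psi$ on those directed towards $B$, and let $h=f$ elsewhere. Then $h$ lies between $f$ and $g$ on each edge, and $d_h=d_f+\eps\one_b$ on $B$. For $a\in A$ we have
\[d_h(a)-d_f(a)=\eps\,\mathbb{P}(\text{the walk stops at }a)\le m(a)-\out(a)=\max\{0,\,d_g(a)-d_f(a)\},\]
so $h$ is a $w$-matching. The walk uses at most two edges at each vertex, which gives the last assertion.
\end{proof}

\section{Proofs}

Sections~\ref{sec:one} and~\ref{sec:reflect} give two ways of shrinking an unhindered weighting which keep it unhindered. In Section~\ref{sec:konig} we combine them to prove Theorems~\ref{thm:hall} and~\ref{thm:konig}. Theorems~\ref{thm:main} and~\ref{thm:graphs} are then deduced in Sections~\ref{sec:flows} and~\ref{sec:graphs}.

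\subsection{Saturating one vertex}\label{sec:one}

We begin by bounding the damage done by a small loss of weight.

\begin{lemma}\label{lem:small}
Let $w$ be unhindered, and let $w'\le w$ be a weighting with $\sum_{b\in B}(w(b)-w'(b))\le\eta$. If $(X,f)$ is a wave for $w'$, then $w'(a)-d_f(a)\le\eta$ for all $a\in X$.
\end{lemma}
\begin{proof}
Suppose this fails at $a$. Regard $f$ as a $w$-matching, and repeatedly augment it along alternating paths from $a$, always keeping a $w$-matching. At step $n$, augment by an amount $\eps_n$ which is at least half the supremum of the possible amounts, taking $\eps_n=0$ if no augmentation is possible.

All these matchings live on $X$, so $\sum_n\eps_n\le\eta$. They therefore converge to a $w$-matching $g$ which does not saturate $a$. If $g$ could be augmented from $a$ by some $\eps>0$, then the same finite path would allow an augmentation by $\eps/2$ at all late steps, contradicting $\eps_n\to0$. So $g$ saturates $N(R_g(a))$, and $w$ is hindered.
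\end{proof}

\begin{lemma}\label{lem:critical}
Let $w$ be unhindered, and let $b\in B$ have positive weight. If $w-\eps\one_b$ is hindered for all sufficiently small $\eps>0$, then $b\in N(X^*)$.
\end{lemma}
\begin{proof}
Choose hindrances $(X_n,f_n)$ for $w-\eps_n\one_b$, where $\eps_n$ decreases strictly to $0$. As $w$ is unhindered, $b\in N(X_n)$ for all $n$. Let $X=\bigcup_nX_n$, and let $g_n$ be a merge of all these pairs with $(X_n,f_n)$ placed first. Then $g_n$ lives on $X$, and has degrees $w-\eps_n\one_b$ on $N(X)$.

Put $h_1=g_1$, and obtain $h_{n+1}$ by applying Lemma~\ref{lem:subflow} to $h_n$ and $g_{n+1}$. The total change at any vertex is at most $2\eps_1$. So the $h_n$ converge to a $w$-matching which lives on $X$ and saturates $N(X)$. Thus $X\subseteq X^*$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $w$ be unhindered and let $a\in A$. There is a $w$-matching $f$ living on $\{a\}$ such that $f$ saturates $a$ and $w-d_f$ is unhindered.
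\end{lemma}
\begin{proof}
Consider the $w$-matchings $f$ living on $\{a\}$ for which $w-d_f$ is unhindered. If $f$ is the supremum of a chain of these, then the chain has members $f'$ with $\sum_{b\in B}(d_f(b)-d_{f'}(b))$ arbitrarily small. By Lemma~\ref{lem:small}, $w-d_f$ is unhindered. So Zorn's lemma gives a maximal such $f$. Replace $w$ by $w-d_f$, and suppose for a contradiction that $w(a)>0$.

By maximality, $w-\eps\one_a-\eps\one_b$ is hindered whenever $b\in N(a)$ and $0<\eps\le\min\{w(a),w(b)\}$. So then is $w-\eps\one_b$. By Lemma~\ref{lem:critical}, all neighbours of $a$ of positive weight lie in $N(X^*)$. Hence $X^*\cup\{a\}$ is a wave set, and $a\in X^*$.

Let $(X^*,f^*)$ be a wave. It is not a hindrance, so there is an edge $ab$ with $\eps:=f^*(ab)>0$. Setting $f^*$ to zero on $ab$ gives a wave for $w'=w-\eps\one_a-\eps\one_b$. Merge a hindrance for $w'$ with this wave, and then add $\eps$ on the edge $ab$. The result is a hindrance for $w$, a contradiction.
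\end{proof}

\subsection{Deleting a closed set}\label{sec:reflect}

Fix a regular uncountable cardinal $\lambda$, and call a set \emph{small} if it has size less than $\lambda$. A \emph{rule} is a function $h$ taking each finite subset of $V$ to a small subset of $V$. A set $M\subseteq V$ is \emph{$h$-closed} if $h(F)\subseteq M$ for all finite $F\subseteq M$. A family of small subsets of $V$ is \emph{negligible} if there is a rule under which none of its members is closed, and it is \emph{stationary} otherwise. These notions are essentially due to Jech \cite{Jec}, and we need three properties of them.
\begin{itemize}
\item[(S1)] A countable union of negligible families is negligible.
\item[(S2)] If $\cS_v$ is negligible for each $v\in V$, then so is $\{M: M\in\cS_v\text{ for some }v\in M\}$.
\item[(S3)] If $\cS$ is stationary, $Z\subseteq V$ is small and $f$ is a $w$-matching, then there is $M\in\cS$ with $Z\subseteq M$ such that no support edge of $f$ has exactly one end in $M$.
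\end{itemize}
For (S1), take the union of the witnessing rules. For (S2), if $h_v$ witnesses that $\cS_v$ is negligible, use $h(F)=\bigcup\{h_v(F'):v\in F,\ F'\subseteq F\}$. For (S3), let $h(F)$ consist of $Z$ and all vertices joined to $F$ by support edges.

Write $w^M$ for the weighting which is $0$ on $M$ and equals $w$ elsewhere.

\begin{lemma}\label{lem:reflect}
If $w$ is unhindered, then the family $\cS$ of small sets $M\subseteq V$ for which $w^M$ is hindered is negligible.
\end{lemma}
\begin{proof}
Suppose $\cS$ is stationary. We shall build a hindrance for $w$.

For each $M\in\cS$ choose a hindrance $(X_M,f_M)$ for $w^M$ with an unsaturated vertex $a_M$. We may assume that $X_M=R_{f_M}(a_M)$. Every vertex of $X_M$ then has positive weight under $w^M$, so $X_M\cap M=\emptyset$.

Put $D_M=N(X_M)\cap M$. For $b\in D_M$, augmenting from $a_M$ to $b$ shows that there is $\eps_M(b)>0$ with the following property.
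\begin{itemize}
\item[$(*)$] If $0<\eps\le\min\{\eps_M(b),w(b)\}$, then some $w$-matching living on $X_M$ saturates $N(X_M)\setminus M$, has degree $\eps$ at $b$, and has degree $0$ on $M\setminus\{b\}$.
\end{itemize}

Call $b\in B$ \emph{popular} if, for some integer $k=k(b)\ge1$, the family
\[\{M\in\cS: b\in D_M\text{ and }\eps_M(b)\ge1/k\}\]
is stationary. By (S1) and (S2), the sets $M\in\cS$ for which $D_M$ contains an unpopular vertex form a negligible family. Discard these from $\cS$. Now each $D_M$ consists of popular vertices, and by (S1) all our stationary families remain stationary.

A \emph{state} is a triple $(X,f,Z)$ such that $f$ is a $w$-matching living on $X\subseteq A$, the set $Z\subseteq V$ is small, and every unsaturated vertex of $N(X)$ is popular and lies in $Z$. We think of $Z$ as the set of vertices which are protected from further disturbance.

\begin{claim}
Let $(X,f,Z)$ be a state, and let $b\in N(X)$ be unsaturated. There is a state $(X',f',Z')$, with $X\subseteq X'$ and $Z\subseteq Z'$, such that
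\begin{enumerate}
\item $d_{f'}\ge d_f$ on $B$, and $d_{f'}(b)=\min\{w(b),\,d_f(b)+1/k(b)\}$;
\item $f'=f$ on all edges meeting $Z\cap A$;
\item $f'(e)\ge f(e)$ unless both ends of $e$ lie in $Z'\setminus Z$.
\end{enumerate}
\end{claim}

To prove the claim, use (S3) to choose $M\in\cS$ with $Z\subseteq M$, $b\in D_M$ and $\eps_M(b)\ge1/k(b)$, such that no support edge of $f$ leaves $M$. Put $X'=X\cup X_M$ and $Y=N(X_M)\setminus M$, and let $f_1$ be the merge of $(X,f)$ followed by $(X_M,f_M)$.

We have $f_1\ge f$, and the two differ only on edges disjoint from $M$. In particular no support edge of $f_1$ leaves $M$. Also $f_1$ saturates $Y$: the vertices of $Y\cap N(X)$ lie outside $Z$ and so were saturated by $f$, and the others are saturated by $f_M$. Every vertex of $N(X')$ left unsaturated by $f_1$ is popular and lies in $Z\cup D_M$.

Let $\eps=\min\{1/k(b),\,w(b)-d_f(b)\}$. Form $f_2$ by setting $f_1$ to zero on all edges meeting $Y$, and then adding the matching given by $(*)$. Every support edge of $f_1$ at $X_M$ has its other end outside $M$, hence in $Y$, and so was removed. Thus $f_2$ is a $w$-matching living on $X'$, and $d_{f_2}=d_{f_1}+\eps\one_b$ on $B$. Each edge on which $f_1$ and $f_2$ differ is either disjoint from $M$, or joins $b$ to a vertex outside $M$ and has $f_2>f_1$.

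The change from $f_1$ to $f_2$ may be too large to protect, so we make only part of it. In the graph formed by the edges on which $f_1$ and $f_2$ differ, let $K$ be the component of $b$. All degrees in this graph are countable, so $K$ is countable. Let $f'$ equal $f_2$ on the edges of $K$ and $f_1$ elsewhere. At every vertex, $f'$ agrees entirely with $f_1$ or entirely with $f_2$. So $f'$ is a $w$-matching with $d_{f'}=d_{f_2}$ on $B$, and the claim holds with $Z'=Z\cup D_M\cup V(K)$.

\medskip
Now fix any $M_0\in\cS$, and start from the state $(X_{M_0},\,f_{M_0},\,D_{M_0}\cup\{a_{M_0}\})$. We apply the claim repeatedly. At limit stages we take the unions of the sets $X$ and $Z$, and the pointwise limit of the matchings.

To see that this makes sense, note that by (iii) the values on the edges at a vertex $v$ can decrease only at the one step when $v$ enters $Z$. So before any limit stage they are eventually non-decreasing, and both they and the degree of $v$ converge. By (i), saturated vertices of $B$ stay saturated. As $\lambda$ is regular, we obtain a state at every stage before $\lambda$.

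We work in $\omega$ rounds. In each round we list the vertices of $N(X)$ which are unsaturated at its start, and apply the claim to each in turn until it is saturated. The list is small, and by (i) each entry needs only finitely many steps. Since $\lambda$ is regular and uncountable, the whole process takes fewer than $\lambda$ steps. At the end all of $N(X)$ is saturated, while by (ii) the vertex $a_{M_0}$ is not. This is a hindrance for $w$, a contradiction.
\end{proof}

\subsection{K\"onig's theorem with real weights}\label{sec:konig}

We organise the induction using elementary submodels; see Soukup \cite{Sou} for an introduction. Adding isolated vertices of weight $0$ if necessary, assume that $V$ is an infinite cardinal $\kappa$. Fix a regular cardinal $\theta$ so large that the structure $H(\theta)$, of sets of hereditary size less than $\theta$, contains every object considered above for every $\lambda\le\kappa^+$. Call an elementary submodel $M$ of $H(\theta)$ \emph{suitable} if $G\in M$, $|M|\le\kappa$ and $|M|\subseteq M$. We write $w^M$ for $w^{M\cap V}$, and recall the standard fact that $x\subseteq M$ whenever $x\in M$ and $|x|\subseteq M$.

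\begin{lemma}\label{lem:suitable}
If $M$ is suitable and $w\in M$ is unhindered, then $w^M$ is unhindered.
\end{lemma}
\begin{proof}
Let $\gamma$ be the least ordinal not in $M$, so that $|M|\le\gamma<\kappa^+$. As $\kappa^+\in M$, there is a least ordinal $\lambda\in M$ above $\gamma$, and $M\cap\lambda=\gamma$. Clearly $\lambda$ is a limit ordinal. If its cofinality were less than $\lambda$, then $M$ would contain a cofinal subset of $\lambda$ of size less than $\gamma$. This would be a subset of $M\cap\lambda=\gamma$, which is absurd. So $\lambda$ is a regular cardinal, and $\omega\le|M|<\lambda$.

By Lemma~\ref{lem:reflect} for this $\lambda$, and elementarity, $M$ contains a rule $h$ such that $w^L$ is unhindered for every small $h$-closed set $L$. For finite $F\subseteq M\cap V$ we have $h(F)\in M$ and $|h(F)|\in M\cap\lambda=\gamma$, so $h(F)\subseteq M$. Hence $M\cap V$ is small and $h$-closed.
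\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
We prove the following by induction on the infinite cardinal $\mu\le\kappa$.
\begin{quote}
For every unhindered $w$ and every $P\subseteq H(\theta)$ with $|P|\le\mu$, there is a suitable $M\supseteq P\cup\{w\}$ of size $\mu$ such that some $w$-matching, with all its support edges inside $M\cap V$, saturates $A\cap M$.
\end{quote}
The theorem is the case $\mu=\kappa$ and $P=V$.

For $\mu=\omega$, take any countable elementary submodel $M\supseteq P\cup\{G,w\}$, and list $A\cap M$ as $a_1,a_2,\dotsc$. Starting with $w_0=w$, apply Lemma~\ref{lem:one} to $w_{n-1}$ and $a_n$ to get $f_n$, and put $w_n=w_{n-1}-d_{f_n}$. By elementarity we may choose each $f_n$ in $M$. Its support is countable, and so lies in $M$. Then $\sum_nf_n$ is as required.

For $\mu>\omega$, list $P\cup\{w\}$ as $(p_\alpha:\alpha<\mu)$. We build an increasing chain of suitable models $(M_\alpha:\alpha\le\mu)$, with $\alpha\subseteq M_\alpha$ and $|M_\alpha|=|\alpha|+\omega$. Let $M_0\ni w$ and its matching come from the countable case.

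Given $M_\alpha$ with $\alpha<\mu$, the weighting $w^{M_\alpha}$ is unhindered by Lemma~\ref{lem:suitable}. Apply the induction hypothesis to this weighting, the cardinal $|M_\alpha|<\mu$ and the set $M_\alpha\cup\{\alpha,p_\alpha\}$. This gives $M_{\alpha+1}$, together with a $w$-matching inside $M_{\alpha+1}\setminus M_\alpha$ which saturates $A\cap(M_{\alpha+1}\setminus M_\alpha)$.

At a limit $\alpha$ take the union of the earlier models. It is an elementary submodel of size $|\alpha|$ which includes $\alpha$, so it is suitable. Finally, the matchings we have found use disjoint sets of vertices, and their sum saturates $A\cap M_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:konig}]
Let $(X^*,f^*)$ be a wave on the largest wave set. The graph $G-(X^*\cup N(X^*))$ has no non-empty wave set, since one could be added to $X^*$. By Theorem~\ref{thm:hall} it has a $w$-matching $g$ saturating $A\setminus X^*$. Take $f=f^*+g$ and $C=(A\setminus X^*)\cup N(X^*)$.
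\end{proof}

\subsection{Flows and strongly minimal cuts}\label{sec:flows}

Let $\cN$ be a network on the vertex set $V$. Loops, edges entering $s$ and edges leaving $t$ lie in no set $\delta(S)$ and may carry zero flow, so we delete them. For each $v\notin\{s,t\}$ we add edges $sv$ and $vt$ of capacity $0$.

For a cut $S$, let $\cN/S$ be obtained by identifying $S$ to a single source and deleting the edges with head in $S$. Its cuts correspond to the cuts of $\cN$ which include $S$, and we call $S$ itself its \emph{trivial} cut. The \emph{reverse} of $\cN$ is obtained by reversing all edges and exchanging $s$ with $t$.

Following the standard reduction, we define a weighted bipartite graph $G_\cN$. The side $A$ has a vertex $e^+$ for each edge $e$ whose head is not $t$, and the side $B$ has a vertex $e^-$ for each edge $e$ whose tail is not $s$. Both have weight $c(e)$. We join $e^+$ to $g^-$ if $e=g$, or if the head of $e$ is the tail of $g$. For a cut $S$, put
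\[X(S)=\{e^+:\text{the head of $e$ is in }S\},\quad\text{so that}\quad N(X(S))=\{e^-:e\text{ has an end in }S\}.\]
Observe that $G_{\cN/S}=G_\cN-\big(X(S)\cup N(X(S))\big)$.

Call $S$ \emph{supplied} if $X(S)$ is a wave set, and \emph{drained} if $V\setminus S$ is supplied in the reverse network. The trivial cut of $\cN/S$ is drained exactly when the side $A$ of $G_{\cN/S}$ can be saturated. In that case $S$ is drained in $\cN$, as we see by adding $c(e)$ on the edge $e^+e^-$ for each $e$ entering $S$.

\begin{lemma}\label{lem:supplied}
\leavevmode
\begin{enumerate}
\item A union of supplied cuts is supplied.
\item If $S$ is supplied in $\cN$ and $T$ is supplied in $\cN/S$, then $T$ is supplied in $\cN$.
\item The largest supplied cut is drained.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:merge}, and (ii) follows by adding the two waves.

For (iii), let $S$ consist of $s$ and the heads of the edges $e$ with $e^+\in X^*$. If $e$ has its head in $S$, then all neighbours of $e^+$, except perhaps $e^-$, lie in $N(X^*)$. If $e^+\notin X^*$, we could therefore add it to $X^*$, using the edge $e^+e^-$ to saturate $e^-$ if necessary. So $X^*=X(S)$, and $S$ is the largest supplied cut. Now $G_{\cN/S}$ has no non-empty wave set, and Theorem~\ref{thm:hall} shows that $S$ is drained.
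\end{proof}

Together with (iii), the next lemma already proves Conjecture~\ref{conj:mfmc}.

\begin{lemma}\label{lem:flow}
A cut $S$ which is both supplied and drained is orthogonal to a flow. If $\cN$ has no infinite trail of edges of positive capacity, then $S$ also admits weights on paths as in Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Let $(X(S),m)$ be a wave, and put $U=S\setminus\{s\}$. Whenever the head of $e$ is the tail of $g$ and lies in $U$, put $\tau(e,g)=m(e^+g^-)$. Write $\out(e)=\sum_g\tau(e,g)$ and $\inn(g)=\sum_e\tau(e,g)$; these are bounded by the capacities. Since $m$ saturates $N(X(S))$, we have
\begin{itemize}
\item $\inn(e)=c(e)$ if $e$ goes from $U$ to $V\setminus S$;
\item $\inn(e)=c(e)-m(e^+e^-)\ge\out(e)$ if $e$ has both ends in $U$;
\item $m(e^+e^-)=c(e)$, and so $\out(e)=0$, if $e$ enters $S$.
\end{itemize}

By Zorn's lemma, replace $\tau$ by a minimal non-negative function below it which still has $\inn(e)=c(e)$ in the first case and $\inn(e)\ge\out(e)$ in the second. Then equality holds in the second case, as otherwise some $\tau(d,e)$ could be decreased. Similarly, there is no cyclic sequence of edges with $\tau$ positive on each consecutive pair.

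Put $f(e)=\out(e)$ for the edges with head in $S$, and $f=c$ on $\delta(S)$. At each $v\in U$, the incoming and outgoing sums of $f$ both equal the sum of $\tau$ over the pairs meeting at $v$. The same construction in the reverse network defines $f$ on the edges with tail outside $S$. Both constructions give $0$ on the edges entering $S$, so $f$ is a flow orthogonal to $S$.

For the second statement, start with mass $c(e)$ on each $e\in\delta(S)$ and trace it backwards, moving from $g$ to $d$ with probability $\tau(d,g)/f(g)$. No edge is repeated, so each trace is a trail. It is therefore finite, and ends at $s$. By induction on the number of steps, the mass passing through any edge $d$ is at most $f(d)$.

Independently, trace the mass forwards to $t$ in the same way. This gives weights on $s$--$t$ trails which stay in $S$ up to one edge of $\delta(S)$ and avoid $S$ after it. Shortening each trail to a path keeps that edge.
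\end{proof}

We turn to strong minimality. Write $c(Y,Z)$ for the total capacity of the edges from $Y$ to $Z$. Call a cut $S$ \emph{inner-minimal} if
\[c(Y,V\setminus S)\le c(S\setminus Y,Y)\qquad\text{for all }Y\subseteq S\setminus\{s\},\]
and \emph{outer-minimal} if
\[c(S,Z)\le c\big(Z,V\setminus(S\cup Z)\big)\qquad\text{for all }Z\subseteq V\setminus(S\cup\{t\}).\]
These two notions are exchanged by reversing the network.

\begin{lemma}\label{lem:minimal}
\leavevmode
\begin{enumerate}
\item The union of a chain of inner-minimal cuts is inner-minimal.
\item If $S$ is inner-minimal in $\cN$ and $T$ is inner-minimal in $\cN/S$, then $T$ is inner-minimal in $\cN$.
\item A cut which is inner-minimal and outer-minimal is strongly minimal.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $S$ be the union and let $Y\subseteq S\setminus\{s\}$. Any finitely many edges from $Y$ to $V\setminus S$ have their tails in one member $S'$ of the chain. Their total capacity is at most $c(S'\setminus Y,\,Y\cap S')\le c(S\setminus Y,Y)$.

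(ii) Let $Y\subseteq T\setminus\{s\}$, and put $Y_1=Y\cap S$ and $Y_2=Y\setminus S$. Then
\begin{align*}
c(Y,V\setminus T)&\le c(Y_1,V\setminus T)+c(Y_1,Y_2)+c(T\setminus Y,Y_2)\\
&\le c(S\setminus Y_1,Y_1)+c(T\setminus Y,Y_2)\le c(T\setminus Y,Y).
\end{align*}

(iii) Let $S$ be such a cut and $T$ any cut, and put $Y=S\setminus T$ and $Z=T\setminus S$. Each edge of $\delta(S)\setminus\delta(T)$ goes from $Y$ to $V\setminus S$ or from $S$ to $Z$. So these edges have total capacity at most $c(S\cap T,Y)+c(Z,V\setminus(S\cup T))$. The two terms count disjoint subsets of $\delta(T)\setminus\delta(S)$.
\end{proof}

\begin{lemma}\label{lem:improve}
If $S$ is not outer-minimal, then $\cN/S$ has a non-trivial cut which is supplied and inner-minimal.
\end{lemma}
\begin{proof}
Passing to $\cN/S$, we may assume that $S=\{s\}$. Take $Z$ violating outer-minimality, and a finite set $F$ of edges from $s$ to $Z$ with $c(F)>c(\delta(\{s\}\cup Z)\setminus\delta(\{s\}))$. Let $c'$ be $0$ on the edges of $\delta(\{s\})\setminus F$, and equal to $c$ elsewhere. Then $\{s\}\cup Z$ has smaller $c'$-capacity than $\{s\}$.

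Let $\nu\le c(F)$ be the supremum of the values of flows in finite subnetworks, with capacities $c'$. Every cut has $c'$-capacity at least $\nu$. By the finite max-flow min-cut theorem and the compactness of $\{0,1\}^V$, some cut $T$ has $c'$-capacity exactly $\nu$. This cut is non-trivial. Comparing it with $T\setminus Y$ shows that it is inner-minimal for $c'$, and hence also for $c$.

Choose increasing finite subnetworks whose maximum flow values $\nu_n$ tend to $\nu$. Choose maximum flows $f_n$ in them so that $f_{n+1}$ arises from $f_n$ along finitely many augmenting paths, of total value $\nu_{n+1}-\nu_n$. The changes at each vertex are summable. So $f_n$ converges to a flow $f$ whose incoming sum $\sigma(v)$ at each vertex $v$ is finite. The net value of $f_n$ across $T$ is $\nu_n$, which tends to $c'(\delta(T))$. Hence $f=c'$ on $\delta(T)$, and $f=0$ on the edges entering $T$.

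For $e$ entering and $g$ leaving a vertex $v\in T\setminus\{s\}$ with $\sigma(v)>0$, put $m(e^+g^-)=f(e)f(g)/\sigma(v)$. For $e$ with head in $T$ and tail other than $s$, put $m(e^+e^-)=c(e)-f(e)$. Let $m$ be $0$ elsewhere. Then $(X(T),m)$ is a wave, so $T$ is supplied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:supplied} and~\ref{lem:improve}, the largest supplied cut of any network is drained and outer-minimal. Reversing the network, we see that
\begin{equation}\label{eq:smallest}
\text{the smallest drained cut of any network is supplied and inner-minimal.}
\end{equation}

The cut $\{s\}$ is supplied and inner-minimal. By Lemmas~\ref{lem:supplied}(i) and~\ref{lem:minimal}(i) and Zorn's lemma, there is a maximal cut $S$ with these two properties. By part (ii) of the same lemmas, no non-trivial cut of $\cN/S$ has both.

Lemma~\ref{lem:improve} now shows that $S$ is outer-minimal, so it is strongly minimal. By \eqref{eq:smallest}, the smallest drained cut of $\cN/S$ is trivial, so $S$ is drained. Lemma~\ref{lem:flow} completes the proof.
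\end{proof}

\subsection{Fractional matchings in graphs}\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Consider pairs $(I,f_0)$ in which $I$ is an independent set and $f_0$ is a $w$-matching on the edges meeting $I$ which saturates $N(I)$. By Zorn's lemma there is a pair which is maximal under increasing $I$ and $f_0$. Let $R$ be the set of vertices outside $I\cup N(I)$. The graph induced on $R$ has no such pair with a non-empty independent set. We show that it has a $w$-matching saturating $R$, taking neighbourhoods within $R$ while we do so.

Say that $P$ \emph{can be sent into} $Q$ if there are numbers $p(u,v)\ge0$, for adjacent $u\in P$ and $v\in Q$, with $\sum_vp(u,v)=w(u)$ and $\sum_up(u,v)\le w(v)$. Apply Theorem~\ref{thm:konig} to the bipartite double cover of $R$, and let $X$ be the set of vertices whose copy in $A$ is not in the cover. Then $N(X)$ can be sent into $X$, and $R\setminus X$ can be sent into $R\setminus N(X)$.

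In particular $R_0=R\setminus(X\cup N(X))$, which has no neighbours in $X$, can be sent into itself. The set $J=X\setminus N(X)$ is independent, and the bipartite graph between $J$ and $N(J)$ has no non-empty wave set. By Theorem~\ref{thm:hall}, $J$ can be sent into $N(J)\subseteq N(X)\setminus X$. The sets $N(X)$, $R_0$ and $J$ partition $R$, and their targets are disjoint. So $R$ can be sent into itself, by some $p$.

We now argue as in the fixed-point proof of the Cantor--Bernstein theorem. For $\alpha\in[0,1]^R$ let
\[\Phi(\alpha)(u)=1-\frac1{w(u)}\sum_v\alpha(v)p(v,u),\]
with $\Phi(\alpha)(u)=0$ if $w(u)=0$. This is an affine, order-reversing map of $[0,1]^R$ to itself. By the Knaster--Tarski theorem $\Phi^2$ has a fixed point $\beta$, and then $\alpha=(\beta+\Phi(\beta))/2$ is fixed by $\Phi$. Hence $f_1(uv)=\alpha(u)p(u,v)+\alpha(v)p(v,u)$ saturates $R$.

Put $f=f_0+f_1$, and let $g$ be $0$ on $I$, $1$ on $N(I)$ and $1/2$ on $R$. Then $g$ is a fractional vertex-cover, $f$ saturates every vertex where $g>0$, and $g(u)+g(v)=1$ whenever $f(uv)>0$. Suppose a $w$-matching $f'$ and a fractional vertex-cover $g'$ differ from $f$ and $g$ in finitely many values. Then
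\begin{gather*}
\sum_e\big(f'(e)-f(e)\big)\le\sum_vg(v)\big(d_{f'}(v)-d_f(v)\big)\le0,\\
\sum_vw(v)\big(g'(v)-g(v)\big)\ge\sum_{uv}f(uv)\big(g'(u)+g'(v)-g(u)-g(v)\big)\ge0,
\end{gather*}
as required.
\end{proof}

\section{Concluding remarks}

The flow in Theorem~\ref{thm:main} may run to or from infinity, so the theorem does not contain that of Aharoni and Berger. As noted in the introduction, this cannot be avoided if real capacities are to be filled exactly. It is natural to ask whether it can be avoided at an arbitrarily small cost.

\begin{question}
Given a network and $\eps>0$, must there be a cut $S$ and weights on the finite $s$--$t$ paths with exactly one edge in $\delta(S)$, such that the weights respect all capacities and put at least $(1-\eps)c(e)$ through each $e\in\delta(S)$?
\end{question}

The answer is positive, with $\eps=0$, for integer capacities by \cite{AB09}, and for networks with no infinite trail by Theorem~\ref{thm:main}.

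Another classical min-max theorem whose infinite version appears to be open is that of Lucchesi and Younger on directed cuts. Gollin and Heuer \cite{GH} have reduced this problem to countable digraphs, so the difficulty there is of a different kind from the one overcome by Lemma~\ref{lem:reflect}.

\end{document}
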